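\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\rt}{\widetilde\rho}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title[Short proofs of positivity and decay]{Short proofs of positivity
and of the decay bounds for the atomic one-electron density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Fournais, M.~and T.~Hoffmann-Ostenhof and \O stergaard S\o rensen
showed that the spherically averaged density $\rt$ of an atomic ground
state never vanishes, and bounded the decay rate of $\rt$ from both
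sides. We give short proofs of both theorems. Positivity follows from
a version of Earnshaw's argument, and the decay bounds from the balance
of forces across a plane; the latter simplifies a recent proof by
Goto. We use no unique continuation theorem, no Mourre estimate and no
information on the essential spectrum.
\end{abstract}

\maketitle

\section{Introduction and results}
An atom with $N$ electrons and a nucleus of charge $Z>0$ fixed at the
origin is described by the operator
\begin{equation}\label{H}
  H=-\Delta+V,\qquad
  V(\bx)=-\sum_{j=1}^N\frac{Z}{|x_j|}+\sum_{i<j}\frac{1}{|x_i-x_j|},
\end{equation}
where $\bx=(x_1,\dots,x_N)\in\R^{3N}$. We write $\nabla_j$ for the
gradient in $x_j\in\R^3$. Hardy's inequality
$\|u/|x|\|\le2\|\nabla u\|$ in $\R^3$ gives
\begin{equation}\label{hardy}
  \int\big(V^2+|\nabla V|\big)|u|^2\,d\bx\le C\|\nabla u\|^2,
  \qquad u\in W^{1,2}(\R^{3N}),
\end{equation}
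and $H$ is selfadjoint on $W^{2,2}(\R^{3N})$. The density of an
eigenfunction $\psi\neq0$, $H\psi=E\psi$, and its spherical average
are
\begin{equation}\label{rho}
  \rho(x)=\sum_{j=1}^N\int_{\{x_j=x\}}|\psi|^2\prod_{i\ne j}dx_i,
  \qquad
  \rt(r)=\int_{\Sp}\rho(r\omega)\,d\omega .
\end{equation}

\begin{remark}\label{rem:cont}
As a function of $x_j\in\R^3$ with values in $L^2(\R^{3N-3})$, $\psi$
is of class $W^{2,2}$, hence bounded and continuous by Sobolev's
lemma. So $\rt$ is bounded and continuous on $[0,\infty)$. For $r>0$,
$r^2\rt(r)$ is the sum of the squared $L^2$-norms of the traces of
$\psi$ on the cylinders $\{|x_j|=r\}$.
\end{remark}

To account for the Pauli principle, fix $N_1,N_2\ge0$ with
$N_1+N_2=N$. Call a function \emph{admissible} if it is antisymmetric
in the first $N_1$ electrons and in the last $N_2$ electrons, and let
$H_{N_1,N_2}$ be the restriction of $H$ to admissible functions. A
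\emph{ground state} is an eigenfunction of $H_{N_1,N_2}$ with
eigenvalue $\inf\sigma(H_{N_1,N_2})$.

We prove the two main results of Fournais, M.~and T.~Hoffmann-Ostenhof
and \O stergaard S\o rensen \cite[Theorems 1.2 and 1.4]{FHHS} in the
following form.

\begin{thm}\label{thm:pos}
If $\psi$ is a ground state of $H_{N_1,N_2}$, then $\rt(r)>0$ for
every $r\in[0,\infty)$.
\end{thm}

\begin{thm}\label{thm:dec}
Let $\psi$ be any eigenfunction of $H$ for which
\[
  \alpha_0:=\sup\big\{\alpha\,\big|\,e^{\alpha|\bx|}\psi\in
  L^2(\R^{3N})\big\}>0 .
\]
Then $\rt(r)>0$ for large $r$, the following limit exists and is
finite, and
\begin{equation}\label{rate}
  -2\sqrt N\alpha_0\le\lim_{r\to\infty}\frac{\ln\rt(r)}{r}
  \le-2\alpha_0 .
\end{equation}
\end{thm}

\begin{remark}\
\begin{enumerate}
\item[\rm (i)] A bound $|\psi(\bx)|\le C_0e^{-\gamma|\bx|}$ with
$\gamma>0$ is a standing hypothesis in \cite{FHHS}. It gives
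$\alpha_0\ge\gamma$, so the theorems above contain the two theorems
proved there. Theorem~\ref{thm:pos} needs no decay. The lower bound in
\eqref{rate} does not need the further hypothesis
$E<\inf\sigma_{\rm ess}(H_{N_1,N_2})$ of \cite{FHHS}.
\item[\rm (ii)] The statements of \cite{FHHS} remain covered if the
standing hypothesis is dropped. For $\alpha_0=0$ the upper bound, with
$\limsup$, holds because $\rt$ is bounded. For
$E<\inf\sigma_{\rm ess}(H_{N_1,N_2})$ the density decays exponentially
\cite{AHHM}, so $\alpha_0>0$ by \eqref{compare} below.
\item[\rm (iii)] For fermionic eigenfunctions below the essential
spectrum, and in some threshold cases, the existence of the limit in
\eqref{rate} is due to Goto \cite{Goto}, who also proves that
$(\ln\rt)'$ converges. This is the closest earlier work. We compare
the proofs in Section~\ref{sec:disc}.
\end{enumerate}
\end{remark}

Theorem~\ref{thm:dec} will be deduced from one differential
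inequality.

\begin{prop}\label{prop:y}
For every eigenfunction of $H$, the function
\begin{equation}\label{y}
  y(s)=\frac12\int_s^\infty r\rt(r)\,dr
\end{equation}
is strictly positive and $C^2$ on $(0,\infty)$, and satisfies
\begin{equation}\label{ineq}
  (\ln y)''(s)\ge-\frac{2Z}{s^2\,y(s)}\int_s^\infty y(t)\,dt .
\end{equation}
\end{prop}

The proof is in Section~\ref{sec:decay}, which is independent of
Section~\ref{sec:pos}. For Theorem~\ref{thm:pos} we need only $y>0$,
that is, that no eigenfunction has compact support.

\section{Proof of positivity}\label{sec:pos}
In \cite{FHHS} the case $r>0$ is settled by cutting $\psi$ along its
zero set and invoking unique continuation. The case $r=0$ is settled
by a commutator computation with the trial functions
$\sum_j(\nabla_j+\alpha x_j)\psi$, which requires regularizing $V$.
We keep the cutting, and the use of a derivative as trial function,
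but treat all radii together. If $\rt(R)=0$, we translate the
electrons outside the sphere of radius $R$. As in Earnshaw's theorem
of electrostatics, the energy does not rise to second order when we
average over the directions. The reason is Newton's formula
\cite[Section~9.7]{LL}
\begin{equation}\label{newton}
  \frac1{4\pi}\int_{\Sp}\frac{d\omega}{|x+t\omega|}
  =\min\Big\{\frac1{|x|},\frac1t\Big\},\qquad t>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $E$ be the ground state energy. The quadratic form
\[
  q(u)=\int\big(|\nabla u|^2+(V-E)|u|^2\big)\,d\bx
\]
is continuous on $W^{1,2}=W^{1,2}(\R^{3N})$. The variational principle
says that $q(u)\ge0$ for admissible $u\in W^{1,2}$, with equality only
if $u\in W^{2,2}$ and $Hu=Eu$.

Suppose that $\rt(R)=0$ for some $R\ge0$. For
$S\subset\{1,\dots,N\}$ put
\[
  \Omega_S=\big\{\bx\,\big|\,|x_j|>R\text{ for }j\in S,\
  |x_j|<R\text{ for }j\notin S\big\},
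  \qquad\psi_S=\one_{\Omega_S}\psi .
\]

\emph{Step 1: $\psi_S\in W^{2,2}$ and $H\psi_S=E\psi_S$.}
For $R=0$ each $\psi_S$ is $\psi$ or $0$. Let $R>0$ and
$\Sigma=\bigcup_j\{|x_j|=R\}$; two of these cylinders meet in a set of
surface measure zero. Let $f\in W^{1,2}$, and let $\chi$ be constant on
each $\Omega_S$. By the Gauss--Green formula,
$\nabla(\chi f)-\chi\nabla f$ is a surface measure on $\Sigma$, whose
density is the jump of $\chi$ times the trace of $f$ times the unit
normal.

Take $\chi=\prod_j\operatorname{sgn}(|x_j|-R)$. Since $\psi$ has zero
trace on $\Sigma$, we get $\chi\psi\in W^{1,2}$ and
$\nabla(\chi\psi)=\chi\nabla\psi$. Hence $q(\chi\psi)=q(\psi)=0$. As
$\chi\psi$ is admissible, it belongs to $W^{2,2}$. Thus
$\chi\nabla\psi\in W^{1,2}$, although $\chi$ jumps by $\pm2$ across
$\Sigma$. So $\nabla\psi$ also has zero trace on $\Sigma$. We can
therefore differentiate $\one_{\Omega_S}\psi$ twice without surface
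terms, which proves the claim.

\emph{Step 2: translating the outer electrons.}
For $\omega\in\Sp$ let $\omega_S\in\R^{3N}$ have $j$-th component
$\omega$ if $j\in S$, and $0$ otherwise. Put
$\psi_S^{t,\omega}(\bx)=\psi_S(\bx-t\omega_S)$. By Step~1, $\psi_S$ is
$q$-orthogonal to all of $W^{1,2}$. Translations preserve the norm and
the kinetic energy, so
\begin{align*}
  q(\psi_S^{t,\omega}-\psi_S)&=q(\psi_S^{t,\omega})-q(\psi_S)\\
  &=\int\big(V(\bx+t\omega_S)-V(\bx)\big)|\psi_S(\bx)|^2\,d\bx .
\end{align*}
Average over $\omega$ and use \eqref{newton}. The term
$|x_i-x_j|^{-1}$ changes only if exactly one of $i,j$ lies in $S$, and
then averaging does not increase it. The term $-Z/|x_j|$ changes only
if $j\in S$, and then it increases by $Z(1/|x_j|-1/t)_+$. Summing over
$S$ gives
\begin{equation}\label{average}
  \frac1{4\pi}\int_{\Sp}\sum_Sq(\psi_S^{t,\omega}-\psi_S)\,d\omega
  \le Z\int_R^\infty\Big(\frac1r-\frac1t\Big)_+\rt(r)\,r^2\,dr .
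\end{equation}
If $R>0$, the right side vanishes for $t\le R$. If $R=0$, it equals
$Z\rt(0)t^2/6+o(t^2)$. In both cases it is $o(t^2)$ as
$t\downarrow0$.

Since $\psi_S\in W^{2,2}$, the quotients
$(\psi_S-\psi_S^{t,\omega})/t$ are bounded in $W^{1,2}$, uniformly in
$t$ and $\omega$, and converge there to $\omega_S\cdot\nabla\psi_S$.
These limits and their gradients vanish almost everywhere outside the
disjoint sets $\Omega_S$, so they are mutually $q$-orthogonal.
Dividing \eqref{average} by $t^2$, we obtain
$\int_{\Sp}q(\Phi_\omega)\,d\omega\le0$, where
\[
  \Phi_\omega=\sum_S\omega_S\cdot\nabla\psi_S
  =\sum_{j=1}^N\one_{\{|x_j|>R\}}\,\omega\cdot\nabla_j\psi .
\]
The last expression shows that $\Phi_\omega$ is admissible. Fix an
$\omega$ with $q(\Phi_\omega)\le0$. The variational principle gives
$H\Phi_\omega=E\Phi_\omega$.

\emph{Step 3: there are no outer electrons.}
Let $U$ be the connected open set, of full measure, where
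$0,x_1,\dots,x_N$ are distinct. On $U\cap\Omega_S$ both $\psi$ and
$\omega_S\cdot\nabla\psi=\Phi_\omega$ solve $\Delta u=(V-E)u$.
Differentiating the first equation and subtracting the second, we find
\[
  (\omega_S\cdot\nabla V)\,\psi=0\quad\text{almost everywhere in }
  \Omega_S .
\]
Let $S\ne\emptyset$. The function $\omega_S\cdot\nabla V$ is real
analytic on $U$. It is not identically zero: for $j\in S$ and
$x_j=t\omega$, with the other electrons fixed, it equals
$Zt^{-2}+O(1)$ as $t\downarrow0$. So its zeros form a null set, and
$\psi_S=0$.

Thus $\psi=\psi_\emptyset$. For $R=0$ this means $\psi=0$. For $R>0$
it gives $y(R)=0$, contrary to Proposition~\ref{prop:y}.
\end{proof}

\begin{remark}
The explicit bound on $\rho(0)$ in \cite{FHHS} can also be read off.
Take $R=0$ in Step~2 without assuming $\rt(0)=0$. The mean of
$q(\Phi_\omega)$ over $\Sp$ is then at most $2\pi Z\rho(0)/3$.
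Suppose that $|\bx|\psi\in W^{1,2}$, as is the case in \cite{FHHS},
and put $\Theta_\omega=\sum_j(\omega\cdot x_j)\psi$. Since
$(H-E)\Theta_\omega=-2\Phi_\omega$,
\[
  0\le q(\Phi_\omega+\alpha\Theta_\omega)
  =q(\Phi_\omega)-4\alpha\|\Phi_\omega\|^2+\alpha^2N\|\psi\|^2 .
\]
Averaging over $\omega$ and minimizing over $\alpha\in\R$ yields
$\rho(0)\ge2P^4/(3\pi ZN\|\psi\|^2)$, where
$P=\|\sum_j\nabla_j\psi\|$.
\end{remark}

\section{Discussion and proof of decay}\label{sec:decay}
\subsection{Discussion}\label{sec:disc}
The lower bound in \cite{FHHS} rests on a theorem of Froese and Herbst
\cite{FH} for shells in $\R^{3N}$, which in turn uses a Mourre
estimate. It is carried over to $\rt$ by a harmonic extension
operator, the HVZ theorem and a resolvent bound.

Goto \cite{Goto} derives instead a virial identity on spheres from a
radial commutator, drops the electron repulsion by its sign, and uses
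the Cauchy--Schwarz inequality to show that $\ln\rt$ is convex at
infinity up to a multiple of $\ln r$. Two further inputs are needed
there. The tail integral in the virial identity is controlled through
the Schr\"odinger inequality for $\sqrt\rho$ \cite{HH,AHHM}, which is
where the position of $E$ in the spectrum enters. Zeros of $\rt$ are
excluded by unique continuation.

Our proof shares Goto's mechanism of a virial identity leading to a
convex corrected logarithm, and simplifies it in three places.
\begin{enumerate}
\item[\rm (i)] We use planes in place of spheres. The commutator
computation then reduces to the Wronskian identity for $\psi$ and one
partial derivative of $\psi$.
\item[\rm (ii)] Averaging over the planes produces the monotone
function $y$. For a monotone function, \eqref{ineq} excludes zeros at
once.
\item[\rm (iii)] A maximum principle shows that \eqref{ineq} controls
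its own tail integral. No second differential inequality is needed.
\end{enumerate}

Identity \eqref{balance} below is a many-body form of the differential
virial theorem of March and Young \cite{MY}. The use of the sign of a
repulsive interaction in such identities goes back at least to Lavine
\cite{Lavine}; for atoms see also \cite{LenLew}. Because we use this
sign, our argument does not give the extension to general $N$-body
potentials noted in \cite[Remark~1.6]{FHHS}.

\subsection{Proofs of Proposition~\ref{prop:y} and
Theorem~\ref{thm:dec}}

\begin{proof}[Proof of Proposition~\ref{prop:y}]
Fix $\omega\in\Sp$, and write $s_j=\omega\cdot x_j$ and
$\partial_j=\omega\cdot\nabla_j$. Since $\Delta\psi=(V-E)\psi$, we
have, in the sense of distributions,
\begin{align}\label{wronski}
  \dv\big(\bar\psi\,\nabla\partial_j\psi
  -\partial_j\psi\,\nabla\bar\psi\big)
  &=\partial_j(\bar\psi\,\Delta\psi)
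  -2\re(\partial_j\bar\psi\,\Delta\psi)\\
  &=\partial_j\big((V-E)|\psi|^2\big)-(V-E)\,\partial_j|\psi|^2
  \nonumber\\
  &=(\partial_jV)|\psi|^2 .\nonumber
\end{align}
The first and last equalities are product rules. They hold for
functions in $C_0^\infty$, because $V\in W^{1,1}_{\rm loc}$. They
extend to $W^{2,2}$ by density, because by \eqref{hardy} every product
in them converges in $L^1$.

Integrating over hyperplanes in $\R^{3N}$, define
\[
  n(s)=\sum_{j=1}^N\int_{\{s_j=s\}}|\psi|^2,\qquad
  k(s)=\sum_{j=1}^N\int_{\{s_j=s\}}|\partial_j\psi|^2 .
\]
Then $n\in W^{2,1}(\R)$ and $k\in W^{1,1}(\R)$. The vector field in
\eqref{wronski} and its divergence are integrable, so we may integrate
out the $3N-1$ coordinates orthogonal to $s_j$. Only the
$s_j$-component of the field remains, and its real part is
$\frac12\partial_j^2|\psi|^2-2|\partial_j\psi|^2$. Summing over $j$,
\begin{equation}\label{balance}
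  (n''-4k)'(s)=2\sum_{j=1}^N\int_{\{s_j=s\}}(\partial_jV)|\psi|^2 .
\end{equation}
In particular $n\in W^{3,1}(\R)$, with norm at most
$C\|\psi\|_{W^{2,2}}^2$. Hence $n,n',n''$ and $k$ are continuous,
vanish at infinity, and are bounded uniformly in $\omega$.

Let $s>0$ and $\theta_j=\one_{\{s_j>s\}}$. Since
$(\theta_i-\theta_j)(s_i-s_j)\ge0$,
\[
  \sum_j\theta_j\,\partial_jV
  =Z\sum_j\frac{\theta_js_j}{|x_j|^3}
  -\sum_{i<j}\frac{(\theta_i-\theta_j)(s_i-s_j)}{|x_i-x_j|^3}
  \le\frac Z{s^2}\sum_j\theta_j .
\]
In words, only the nucleus pulls back the group of electrons beyond
the plane. Integrating \eqref{balance} over $(s,\infty)$ therefore
gives $n''(s)\ge4k(s)-2Zs^{-2}\int_s^\infty n$. Moreover, for
$\lambda\in\R$,
\[
  4k+2\lambda n'+\lambda^2n
  =\sum_j\int_{\{s_j=s\}}|2\partial_j\psi+\lambda\psi|^2\ge0 .
\]
Consequently, for all $s>0$ and $\lambda\in\R$,
\begin{equation}\label{linear}
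  n''(s)+2\lambda n'(s)+\lambda^2n(s)
  \ge-\frac{2Z}{s^2}\int_s^\infty n(t)\,dt .
\end{equation}

We now average over $\omega$. The function $n$ is the density of
$\omega\cdot x$ under the measure $\rho(x)\,dx$. For fixed $x\ne0$ and
uniformly distributed $\omega$, the variable $\omega\cdot x$ is
uniformly distributed on $[-|x|,|x|]$. So the mean of $n(s)$ over
$\Sp$ is
\[
  \int_{|x|>s}\frac{\rho(x)}{2|x|}\,dx=y(s).
\]
By the uniform bounds, $y\in C^2(0,\infty)$, and $y$ satisfies the
linear inequality \eqref{linear}. Wherever $y(s)>0$, the choice
$\lambda=-y'(s)/y(s)$ gives \eqref{ineq}.

Finally, $y$ is nonnegative, nonincreasing and not identically zero.
Suppose it had a first zero $b>0$. Then
$\int_s^\infty y\le(b-s)y(s)$ for $s<b$, and \eqref{ineq} gives
$(\ln y)''\ge-4Z/b$ on $[b/2,b)$. So $\ln y$ is bounded below there,
which contradicts $y(b)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
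Fix $0<\delta<\alpha_0$ and put
\[
  g=\ln y+w,\qquad w(s)=2\delta s-\frac{3Z}{\delta}\ln s,
  \qquad s_0=\frac{3Z}{\delta^2}.
\]
Then $w'\ge\delta$ on $[s_0,\infty)$. Also $g(s)\to-\infty$ as
$s\to\infty$, since
\[
  2s\,y(s)\le\int_{|x|>s}\rho(x)\,dx
  \le Ne^{-2\delta s}\,\|e^{\delta|\bx|}\psi\|^2 .
\]
We claim that, for $s\ge s_0$,
\begin{equation}\label{max}
  g(t)\le g(s)\ \text{ for all }t\ge s
  \qquad\Longrightarrow\qquad g''(s)>0 .
\end{equation}
Indeed, the hypothesis gives $y(t)\le y(s)e^{-\delta(t-s)}$ for
$t\ge s$. Hence $\int_s^\infty y\le y(s)/\delta$, and \eqref{ineq}
yields $g''(s)\ge(3Z-2Z)/(\delta s^2)>0$.

If $g'(a)>0$ for some $a\ge s_0$, then $g$ attains its maximum over
$[a,\infty)$ at an interior point, and \eqref{max} forbids this. So
$g'\le0$ on $[s_0,\infty)$. But then \eqref{max} applies at every
$s\ge s_0$, so $g'$ increases to a finite limit, which is at most
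zero. Therefore
\[
  \frac{s\,\rt(s)}{2y(s)}=-(\ln y)'(s)=w'(s)-g'(s)
  \longrightarrow2\beta\qquad(s\to\infty)
\]
for some $\beta\in[\delta,\infty)$. It follows that $\rt(s)>0$ for
large $s$, and that
\[
  \lim_{s\to\infty}\frac{\ln\rt(s)}s
  =\lim_{s\to\infty}\frac{\ln y(s)}s=-2\beta .
\]
As $\beta$ does not depend on $\delta$, we have $\alpha_0\le\beta$.
Conversely, $|\bx|\le\sqrt N\max_j|x_j|$ gives, for $\alpha\ge0$,
\begin{equation}\label{compare}
  \|e^{\alpha|\bx|}\psi\|^2
  \le\sum_{j=1}^N\|e^{\sqrt N\alpha|x_j|}\psi\|^2
  =\int_0^\infty e^{2\sqrt N\alpha r}\rt(r)\,r^2\,dr .
\end{equation}
The right side is finite when $\sqrt N\alpha<\beta$. Hence
$\beta\le\sqrt N\alpha_0$, which proves \eqref{rate}.
\end{proof}

\end{document}
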